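\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Jacobi Forms and Invariant Theory]{Jacobi Forms of Degree Two and Three\\ and Invariant Theory}
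\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the vector-valued Jacobi forms of degree two and three, of every weight and index, with the covariants of a small system of forms that satisfy explicit order conditions. In degree two this gives an analogue of the structure theorem of Eichler and Zagier. We also prove that the scalar-valued Jacobi forms of degree two and any given index are generated in weights at most $35$, and that Tsushima's dimension formula holds from weight $4$ on.
\end{abstract}

\maketitle

\begin{section}{Introduction}
The universal principally polarized abelian variety of dimension $g$ carries a line bundle $L$ that restricts to twice the theta divisor on each fibre. Let $\EE_\rho$ be the bundle attached to the Hodge bundle $\EE$ by an irreducible representation $\rho$ of $\GL_g$. The sections of $L^m\otimes\EE_\rho$ are the Jacobi forms of degree $g$, weight $\rho$ and index $m$, and they form a space $J_{\rho,m}(\Gamma_g)$. One would like to have a recipe that produces all of them.

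In degree one such a recipe is due to Eichler and Zagier \cite[Theorem 9.3]{EZ}. Every Jacobi form of even weight is a polynomial in $E_4$, $E_6$ and two weak Jacobi forms $\phi_{-2,1}$ and $\phi_{0,1}$, and a condition at the cusp decides which polynomials occur.

In index zero one is dealing with Siegel modular forms. Extending work of Igusa \cite{Igusa1967}, Cl\'ery, Faber and van der Geer described these by covariants of binary sextics for $g=2$ and by concomitants of ternary quartics for $g=3$, see \cite{CFG1,CFG2,CFG3}. Level two in degree two is treated in \cite{CvdG}.

For $g\geq 2$ and positive index much less is known. Using Taylor expansions, Ibukiyama determined the scalar-valued forms of degree two and index $1$, and those of index $2$ and even weight \cite{Ibu1}. He also characterized the vector-valued forms of index $1$ \cite{Ibu2}. Aoki and Ibukiyama \cite{AI} recently treated index $1$ in levels up to $4$. Tsushima \cite{Tsushima} obtained a dimension formula from Riemann--Roch, whose range of validity depended on a conjectural vanishing theorem. To our knowledge there has been no structure theorem for general index, either in degree two or in degree three. A finite list of generating Jacobi forms cannot exist, even if one bounds the ratio of index and weight \cite{BBHJ}.

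\smallskip

Here we solve this problem for $g=2$ and $g=3$, for all weights and indices at once. We write the equation of a curve as a $2\times 2$ determinant. The entries then determine a point of the Jacobian as well as the curve, and Jacobi forms become polynomials in these entries.

In degree two we write a binary sextic as $f=v^2-uw$, with $u,v,w$ binary forms of degrees $2,3,4$. We give their coefficients the orders
$$
(0,-1,0),\qquad (1,0,0,1),\qquad (2,1,0,1,2).
$$
For an explicit finite-dimensional space $\cC_{\rho,m}$ of covariants of $(u,v,w)$ we prove (Theorem \ref{thm2})
$$
J_{\rho,m}(\Gamma_2)\cong\{P\in\cC_{\rho,m}:\text{every monomial of $P$ has order}\geq 0\}.
$$
It follows that every scalar-valued Jacobi form of degree two is a polynomial in the components of three meromorphic forms. These are the universal sextic, a form of weight $(2,-2)$ and index $1$, and a form of weight $0$ and index $1$. The only relation is the equation of the Kummer surface.

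In degree three we write a ternary quartic as $\det A$, with $A$ a $2\times2$ matrix of quadrics. Let $|\rho|$ be the degree of $\rho$. Theorem \ref{thm3} identifies $J_{\rho,m}(\Gamma_3)$ with the space of covariants of $A$, of prescribed degree and symmetry, that vanish to order $|\rho|+2m$ on the products of a column and a row of linear forms and to order $|\rho|+4m$ on the scalar matrices.

\smallskip

Finally, we show that for every index the scalar-valued Jacobi forms of degree two are generated over $\CC[E_4,E_6,\chi_{10},\chi_{12}]$ in weights $\leq 35$, and that their dimension is given by one quasi-polynomial in all weights $\geq4$. Both bounds are sharp for index $1$. We do not give a closed list of module generators for each index, but these results reduce finding one to linear algebra on finitely many spaces of covariants.

The geometric ingredients are classical. The triples $(u,v,w)$ go back to Jacobi and Mumford \cite{Tata2}, and determinantal equations are discussed in \cite{Beauville}. The coordinates on the Kummer surface can be found in \cite{CF}, and in covariant form in \cite{AEE}. The technique of reading off the order along a divisor from a substitution in a covariant is taken from \cite{CFG2,CFG3} and \cite[Section 7]{CvdG}. In degree one, Sakai \cite{Sakai} used covariants of binary forms to describe Jacobi forms of index $E_8$. We work over $\CC$.
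\end{section}

\tableofcontents

\begin{section}{Frames and equations}
Let $g\geq2$ and $\Gamma_g=\mathrm{Sp}(2g,\ZZ)$, and let $\cX_g\to\cA_g$ be the universal abelian variety over the moduli stack. The bundle $L$ is trivialized along the zero section, and on a fibre it is $\cO(2\Theta)$ for any symmetric theta divisor $\Theta$. Fix an irreducible algebraic representation $\rho:\GL_g\to\GL(W)$. A scalar $c$ acts on $W$ by $c^{|\rho|}$.

A Jacobi form of weight $\rho$ and index $m\geq0$ is a holomorphic section of $L^m\otimes\EE_\rho$ on $\cX_g$. With $e(s)=e^{2\pi is}$ it is a holomorphic map $\phi:\mathfrak H_g\times\CC^g\to W$ such that
\begin{align*}
\phi(\gamma\tau,z(c\tau+d)^{-1})&=e(m\,z(c\tau+d)^{-1}c\,z^t)\,\rho(c\tau+d)\,\phi(\tau,z),\\
\phi(\tau,z+\lambda\tau+\lambda')&=e(-m(\lambda\tau\lambda^t+2\lambda z^t))\,\phi(\tau,z)
\end{align*}
for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_g$ and $\lambda,\lambda'\in\ZZ^g$. By the Koecher principle \cite{Ziegler} its Fourier expansion involves no negative powers of $e(\tau_{gg})$. For $g=2$ weight $(j,k)$ means $\rho=\Sym^j\otimes\det^k$, and we realize $W$ as the space of binary forms of degree $j$ in $x=(x_1,x_2)$. We write $J_{k,m}$ if $\rho=\det^k$.

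A frame on an abelian variety $X$ is a basis $\omega=(\omega_1,\ldots,\omega_g)^t$ of its $1$-forms. It gives coordinates $z_i=\int\omega_i$ at the origin. A Jacobi form assigns to $(X,\omega)$ an element of $H^0(X,L^m)\otimes W$, and replacing $\omega$ by $h\omega$ multiplies this element by $\rho(h^{-t})$.

\smallskip

Until Section \ref{sec-weights} we take $g=2$ or $3$. Let $V_2$ be the space of binary sextics and $V_3$ that of ternary quartics. For $f\in V_g$ let $C_f$ be the curve $y^2=f$, respectively $f=0$, and let $V_g^0$ be the set where $C_f$ is smooth. The Jacobian $X_f$ has a frame $\omega_f$ given by
$$
\omega_i=x_i\,\frac{x_1dx_2-x_2dx_1}{y}\quad(g=2),\qquad
\omega_i=\mathrm{Res}\,\frac{x_i\,\Omega}{f}\quad(g=3),
$$
where $\Omega$ is the standard generator of $\Omega^2_{\PP^2}(3)$. For $h\in\GL_g$ put
$$
h\cdot f=\det(h)^2\,f\circ h^{-1}\quad(g=2),\qquad h\cdot f=\det(h)\,f\circ h^{-1}\quad(g=3).
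$$
The map $x\mapsto hx$, together with $y\mapsto\det(h)y$ if $g=2$, identifies $(X_{h\cdot f},\omega_{h\cdot f})$ with $(X_f,h\omega_f)$.

Let $\cA_2^0\subset\cA_2$ be the complement of the divisor $\cA_{1,1}$ of products, and let $\cA_3^0\subset\cA_3$ be the locus of Jacobians of smooth quartics. Then $V_2^0$ is the frame bundle of $\EE$ over $\cA_2^0$, and $V_3^0$ is the frame bundle over the stack of non-hyperelliptic curves of genus $3$, see \cite{CFG1,CFG3}. By Torelli's theorem $V_3^0$ is an \'etale double cover of the frame bundle over $\cA_3^0$. The covering involution comes from the isomorphism $[-1]:(X_f,\omega_f)\to(X_{-f},\omega_{-f})$. Hence a section of $L^m\otimes\EE_\rho$ over $\cA_g^0$ amounts to a family $\phi_f\in H^0(X_f,L^m)\otimes W$, with $f\in V_g^0$, such that
\begin{equation}\label{rules}
\phi_{h\cdot f}=\rho(h^{-t})\,\phi_f,\qquad [-1]^*\phi_f=(-1)^{|\rho|}\phi_f .
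\end{equation}
For $g=2$ the second rule is the case $h=-1$ of the first.
\end{section}

\begin{section}{Line bundles from matrices}
Let $Y_2$ be the space of triples $A=(u,v,w)$ of binary forms of degrees $2,3,4$, and put $f_A=v^2-uw$. We write $u=u_0x_1^2+u_1x_1x_2+u_2x_2^2$ and number the coefficients of $v$ and $w$ in the same way. The substitutions
\begin{equation}\label{T2}
(u,v,w)\mapsto\bigl(cu,\ v+\ell u,\ c^{-1}(w+2\ell v+\ell^2u)\bigr),
\end{equation}
with $c\in\CC^*$ and $\ell$ a linear form, preserve $f_A$ and form a group $T_2$.

Let $Y_3$ be the space of $2\times2$ matrices $A$ of ternary quadrics, and put $f_A=\det A$. This is preserved by $T_3=\SL_2\times\SL_2$, acting by left and right multiplication.

Let $Y_g^0$ be the preimage of $V_g^0$. We also need the larger open set $Y_g^1$ where the entries of $A$ have no common zero and $C_{f_A}$ is smooth or has one node as its only singularity. Such a curve is irreducible. For $A\in Y_g^1$ we define a line bundle $N_A$ of degree $0$ on it. If $g=2$, the equations $u=y-v=0$ define a Cartier divisor $D_A$ of degree $2$, because $(y-v)(y+v)=-uw$. We put $N_A=\cO(D_A-K)$, with $K$ a canonical divisor. If $g=3$ we use the exact sequence
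\begin{equation}\label{resolution}
0\to\cO_{\PP^2}(-3)^2\xrightarrow{\ A\ }\cO_{\PP^2}(-1)^2\to N_A\to0 .
\end{equation}
The action of $\GL_g$ lifts to $Y_g$, compatibly with $N_A$, by
$$
h\cdot(u,v,w)=(\det(h)^2u,\det(h)v,w)\circ h^{-1},\qquad h\cdot A=\diag(\det h,1)\,A\circ h^{-1}.
$$
Define $Z_f\subset X_f$ to be $\{0\}$ if $g=2$ and the surface $C_f-C_f$ if $g=3$.

\begin{lemma}\label{matrices}
{\rm (i)} For $f\in V_g^0$ the map $A\mapsto N_A$ is a bijection from the set of $T_g$-orbits in $\{A:f_A=f\}$ to $X_f-Z_f$. For $g=3$ we have $N_{A^t}=N_A^{-1}$.

{\rm (ii)} If $C_f$ has one node as its only singularity, then a general line bundle of degree $0$ on $C_f$ is of the form $N_A$ with $A\in Y_g^1$ and $f_A=f$.

{\rm (iii)} The hypersurface $\Sigma=Y_g-Y_g^0$ is irreducible, and $Y_g-Y_g^1$ has codimension at least $2$.
\end{lemma}
\begin{proof}
Let $g=2$. A non-zero point of $X_f$ is $D-K$ for a unique effective divisor $D$, and $D$ maps isomorphically to a subscheme $u=0$ of $\PP^1$. On $D$ the coordinate $y$ agrees with a cubic form $v$, unique modulo $u$, and $u$ divides $v^2-f$. This proves (i). The same construction applies to a sum of two general points of a nodal curve and gives (ii).

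Let $g=3$. By \eqref{resolution} the bundle $N_A$ has no sections and $N_A(1)$ is globally generated. Conversely, let $N$ be a non-trivial bundle of degree $0$ on a smooth or one-nodal $C_f$, with $N(1)$ globally generated. By Riemann--Roch we can choose bases $s_1,s_2$ of $H^0(N(1))$ and $s_1',s_2'$ of $H^0(N^{-1}(1))$. The matrix $(s_2,-s_1)^t(s_1',s_2')$ is the restriction of some $A\in Y_3$, and $\det A$ is a multiple of $f$.

Suppose that $\det A=0$. Then $A$ is the product of a column and a row of forms. Neither is constant, since both pairs of sections are independent, so both are linear. The map $(s_1:s_2)$, which has degree $4$, is then the projection from a point outside $C_f$. So $N$ is trivial, a contradiction. We may therefore assume $\det A=f$. The cokernel of $A$ is torsion free of rank $1$ on $C_f$ and surjects onto $N$, so it equals $N$.

By Serre duality $N(1)$ has a base point $p$ if and only if $\mathfrak m_pN\cong\mathfrak m_{p'}$ for some point $p'$. On a smooth curve this means $N\in Z_f$, and on a nodal curve it excludes a set of dimension at most $2$. Uniqueness of minimal resolutions shows that $N_A$ and $f_A$ determine $A$ up to $T_3$. Dualizing \eqref{resolution} gives $N_{A^t}=N_A^{-1}$. This proves (i) and (ii).

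For (iii) note that the $A$ whose entries have a common zero form a set of codimension $2$. For a point $p\in\PP^{g-1}$ with $A(p)\neq0$, the form $f_A$ is singular at $p$ exactly when $A(p)$ lies on an irreducible quadric cone and the derivative of $A$ at $p$ satisfies $g-1$ independent linear conditions. The set of such pairs $(A,p)$ is irreducible, and hence so is $\Sigma$. By (ii) it meets $Y_g^1$.
\end{proof}
\end{section}

\begin{section}{Two forms of index one}\label{sec-forms}
If $X$ is an indecomposable principally polarized abelian variety, then all sections of $L$ are even and they embed $X/\pm1$, see \cite[Theorem 4.8.1]{BL}. Every quadratic form in $z$ is therefore the leading term at the origin of a section of $L$. The sections that vanish there to order at least $4$ form a space of dimension $2^g-1-g(g+1)/2$. This dimension is $0$ for $g=2$ and $1$ for $g=3$.

For $g=2$ there is thus a unique quadratic form in $x$, with coefficients in $H^0(X_f,L)$, whose expansion is
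$$
\Upsilon_f(z;x)=(x_1z_2-x_2z_1)^2+\text{higher order terms in $z$}.
$$
It defines a form $\Upsilon$ of weight $(2,-2)$ and index $1$ over $\cA_2^0$.

\begin{lemma}\label{upsilon}
Let $p\in C_f$ lie over $\xi\in\CC^2-\{0\}$ and put $\Theta_p=C_f-p\subset X_f$. The divisor of $\Upsilon_f(\,\cdot\,;\xi)$ is $\Theta_p+[-1]^*\Theta_p$. If $A=(u,v,w)$ and $f=f_A$, then $\Upsilon_f(N_A;x)$ is a non-zero multiple of $u(x)$.
\end{lemma}
\begin{proof}
By the theorem of the square this divisor belongs to $|L|$. Both its components are smooth at the origin with tangent vector $\xi$. Its equation therefore begins with a non-zero multiple of $(\xi_1z_2-\xi_2z_1)^2$, which proves the first assertion. The divisor contains $D_A-K$ if and only if $D_A$ contains $p$ or its conjugate, that is, if and only if $u(\xi)=0$. So the two binary quadrics have the same zeros.
\end{proof}

For $g=3$ we use a fact that goes back to Frobenius, see \cite{vGvdG}. On the Jacobian of a smooth quartic, a non-zero section of $L$ of multiplicity at least $4$ at the origin has as its divisor the reduced surface $Z_f$, and the tangent cone of $Z_f$ at the origin is $f(z)=0$. We normalize this section by
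$$
\Phi_f(z)=f(z)+\text{higher order terms}.
$$
It is even and satisfies $\Phi_{h\cdot f}=\det(h)\Phi_f$.

For $A\in Y_g^0$ and $f=f_A$ we now obtain a generator $\sigma(A)$ of the fibre of $L$ at $N_A$ by putting
\begin{equation}\label{sigma}
\Upsilon_f(N_A;x)=u(x)\,\sigma(A)\quad(g=2),\qquad \sigma(A)=\Phi_f(N_A)\quad(g=3).
\end{equation}
It depends algebraically on $A$. For $g=2$ it is invariant under $\GL_2$, and \eqref{T2} multiplies it by $c^{-1}$. For $g=3$ it is invariant under $T_3$, and $h\in\GL_3$ multiplies it by $\det(h)$.
\end{section}

\begin{section}{From Jacobi forms to covariants}
\begin{definition}\label{defC}
Let $\cC_{\rho,m}$ be the space of polynomial maps $P:Y_g\to W$ that satisfy $P(A\circ h^{-1})=\rho(h^{-t})P(A)$ for $h\in\SL_g$, and the following conditions.
\begin{itemize}
\item For $g=2$: $P$ is homogeneous of degree $|\rho|+3m$, and the substitution \eqref{T2} multiplies it by $c^m$.
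\item For $g=3$: $P$ is homogeneous of degree $2|\rho|+6m$, it is invariant under $T_3$, and $P(A^t)=(-1)^{|\rho|}P(A)$.
\end{itemize}
\end{definition}

We relate sections $\phi$ and functions $P$ on $Y_g^0$ by
\begin{equation}\label{dictionary}
\phi_{f_A}(N_A)=P(A)\,\sigma(A)^m .
\end{equation}
The conditions involving $T_g$ say that the right hand side depends only on $f_A$ and $N_A$. Given this, the remaining conditions are equivalent to \eqref{rules}. Only the degrees need checking. For $g=2$ the map $A\mapsto sA$ is the composite of $h=s^{-1}$ and \eqref{T2} with $c=s^3$ and $\ell=0$, so it multiplies $P$ by $s^{|\rho|+3m}$. For $g=3$ it agrees modulo $T_3$ with $h=s^{-2}$, which multiplies $P$ by $\det(h)^{-m}\rho(h^{-t})=s^{2|\rho|+6m}$.

Let $Z$ be the union of the $Z_f$ in $\cX_g$. A regular function that is constant on the fibres of a surjective morphism from an irreducible variety to a normal variety descends. So by Lemma \ref{matrices}(i) each $P\in\cC_{\rho,m}$ defines a rational section $\nu(P)$ of $L^m\otimes\EE_\rho$, regular over $\cA_g^0$ outside $Z$. The map $\nu$ is injective.

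\begin{proposition}\label{polynomial}
Every Jacobi form in $J_{\rho,m}(\Gamma_g)$ equals $\nu(P)$ for a unique $P\in\cC_{\rho,m}$.
\end{proposition}
\begin{proof}
For a Jacobi form $\phi$, equation \eqref{dictionary} defines a homogeneous holomorphic function $P$ on $Y_g^0$. An entire homogeneous function is a polynomial. By Lemma \ref{matrices}(iii) and Hartogs' theorem it thus suffices to extend $P$ over $Y_g^1$.

Let $U\subset V_g$ be a small neighbourhood of the equation of a one-nodal curve, and let $\delta=0$ be a reduced equation of the discriminant in $U$. Choose a symplectic basis of homology whose last $a$-cycle is the vanishing cycle. The normalized differentials then differ from $\omega_f$ by a matrix that is holomorphic and invertible on $U$. The periods $\tau_{ij}$ with $(i,j)\neq(g,g)$ and the function $e(\tau_{gg})$ are holomorphic on $U$, and the latter vanishes exactly on $\delta=0$, see \cite[Chapter III]{Fay}. By the Koecher principle the function $\phi_f(z)$ extends holomorphically to $U\times\CC^g$.

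Let $s_f$ be $\Upsilon_f(\,\cdot\,;1,0)$ if $g=2$ and $\Phi_f$ if $g=3$. It is a linear combination of the $2^g$ theta functions of the second order, which are holomorphic in $e(\tau_{gg}/4)$, the other periods and $z$. The coefficients form the unique solution of the linear system that prescribes the Taylor polynomial of $s_f$ of degree $2$, respectively $4$. By Cramer's rule they are meromorphic. After shrinking $U$ we can therefore write $s=\delta^{-n}s'$, with $s'$ holomorphic on $U\times\CC^g$ and not divisible by $\delta$. The leading term of $s$, which is $z_2^2$ or $f(z)$, does not vanish for $\delta=0$. Hence $n\geq0$.

The exponential map of the family of generalized Jacobians is a surjective local isomorphism. So locally on $Y_g^1$ the point $N_A$ has a holomorphic logarithm $z(A)$, and
$$
P(A)=\delta^{nm}\,\frac{\phi_f(z(A))}{s'_f(z(A))^m},\qquad f=f_A,
$$
with an additional factor $u_0^m$ if $g=2$. Thus $P$ is meromorphic on $Y_g^1$. By Lemma \ref{matrices}(ii) the denominator is non-zero at some point of $\Sigma\cap Y_g^1$. Since $\Sigma$ is irreducible, $P$ has no pole.
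\end{proof}

It remains to decide when $\nu(P)$ is regular. We use arcs for this. Suppose that we have an irreducible family of arcs whose centres are dense in an irreducible divisor $H$, and that the general arc meets $H$ with finite multiplicity $e$. Then the order of a rational section along the general arc is $e$ times its order along $H$.
\end{section}

\begin{section}{Regularity in degree two}
For $A=(u,v,w)\in Y_2$ let $A_t$ be the triple with coefficients
\begin{equation}\label{arc2}
(u_0,\,t^{-1}u_1,\,u_2),\quad(tv_0,\,v_1,\,v_2,\,tv_3),\quad(t^2w_0,\,tw_1,\,w_2,\,tw_3,\,t^2w_4).
\end{equation}
For a polynomial map $P$ we let $\ord(P)$ be the lowest exponent of $t$ in $P(A_t)$. This is the least order of a monomial of $P$ in the sense of the introduction. Orders along $\cA_{1,1}$ are measured by the coordinate $\tau_{12}$.

\begin{proposition}\label{order2}
For $P\in\cC_{\rho,m}$ the order of $\nu(P)$ along the preimage of $\cA_{1,1}$ in $\cX_2$ equals $\ord(P)$.
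\end{proposition}
\begin{proof}
Take $A$ general, and let $f_t$ and $C_t$ be the sextic and the curve of $A_t$. We determine the limits of the curve, the frame, the point and the generator $\sigma$.

Put $x=(1,tX)$ and $y=tY$. For $t\to0$ the equation of $C_t$ becomes
$$
E_1:\quad Y^2=(v_0+v_1X)^2-(u_0+u_1X)(w_0+w_1X+w_2X^2),
$$
while $\omega_1=dX/Y$ and $\omega_2=tX\,dX/Y$. One point of $D_{A_t}$ tends to the point $p_1\in E_1$ given by $u_0+u_1X=0$ and $Y=v_0+v_1X$. In the chart $x=(tX,1)$ we similarly find
$$
E_2:\quad Y^2=(v_3+v_2X)^2-(u_2+u_1X)(w_4+w_3X+w_2X^2)
$$
and a point $p_2$, with the roles of $\omega_1$ and $\omega_2$ exchanged up to sign. So $C_t$ has the stable limit $E_1\cup E_2$, glued at the points at infinity, which we take as origins. The frame $\omega_{f_t}$ tends to a frame of $E_1\times E_2$, and $N_{A_t}$ tends to $(p_1,p_2)$.

Already with $u_1=w_2=1$ every pair of elliptic curves with non-zero points occurs. Hence the centres of these arcs are dense in the divisor.

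The sextic $tf_t$ tends to $-u_1w_2x_1^3x_2^3$. Its roots form two clusters of three, at mutual distances of order $t$ within each cluster. Its discriminant therefore has order $12$, and $\disc(f_t)$ has order $12-10=2$. The discriminant defines Igusa's form $\chi_{10}$ up to a constant \cite{Igusa1967}, and $\chi_{10}$ vanishes doubly along $\cA_{1,1}$. So the arc is transversal.

Let $p_t\in C_t$ lie over $x=(1,0)$. It tends to a point $p_0\in E_1$ with $X=0$, so $p_0\neq0,\pm p_1$. The limit of $\Theta_{p_t}$ is the theta divisor
$$
E_1\times\{0\}+\{-p_0\}\times E_2 .
$$
It is smooth at the origin, and neither it nor its negative contains $(p_1,p_2)$. Choose $n$ such that $t^n\Upsilon_{f_t}(\,\cdot\,;1,0)$ has a non-zero limit. By Lemma \ref{upsilon} this limit has multiplicity exactly $2$ at the origin. Its quadratic term is the limit of $t^nz_2^2$, so $n=0$. The limit does not vanish at $(p_1,p_2)$. Therefore
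$$
\sigma(A_t)=u_0^{-1}\,\Upsilon_{f_t}(N_{A_t};1,0)
$$
generates $L$ at $t=0$. By \eqref{dictionary} the order of $\nu(P)$ along the arc is that of $P(A_t)$.
\end{proof}

For $g=2$ the locus $Z$ is the zero section, which has codimension $2$. Propositions \ref{polynomial} and \ref{order2} therefore give the following result.

\begin{theorem}\label{thm2}
For every weight $\rho$ and index $m$ the map $\nu$ is an isomorphism
$$
\{P\in\cC_{\rho,m}:\ord(P)\geq0\}\xrightarrow{\ \sim\ }J_{\rho,m}(\Gamma_2).
$$
\end{theorem}

\begin{example}
The covariants $f_A$ and $u$ have order $-1$. They give the form $\chi_{6,-2}$ of \cite{CFG1} and the form $\Upsilon$, each with a simple pole along $\cA_{1,1}$. The invariant $\Delta=u_1^2-4u_0u_2$ has weight $-2$, index $2$ and order $-2$, so $\chi_{10}\,\nu(\Delta)\in J_{8,2}(\Gamma_2)$.

The resultant of $u$ and $v$ has weight $-2$, index $3$ and order $-1$. Its square is the resultant of $u$ and $f_A$. Multiplying the latter by $\chi_{10}$ we get an element of $J_{6,6}(\Gamma_2)$. By Lemma \ref{upsilon} its divisor is twice the sum of the six symmetric theta divisors through the origin. So up to a constant it is the square of the product of the six odd theta functions.
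\end{example}
\end{section}

\begin{section}{Regularity in degree three}
The decomposable abelian threefolds have codimension $2$ in $\cA_3$. So $\nu(P)$ can have poles only along $Z$ and over the hyperelliptic locus. Let $\ell=(\ell_1,\ell_2)^t$ be a column and $n=(n_1,n_2)$ a row of linear forms, let $Q$ be a quadric and let $B\in Y_3$, all of them general. We put
$$
e_1(P)=\ord_{t=0}P(\ell n+tB),\qquad e_2(P)=\ord_{t=0}P(Q\cdot1_2+tB).
$$
Write $d=|\rho|+3m$. Since $P\in\cC_{\rho,m}$ has degree $2d$ and is $T_3$-invariant, we have
\begin{equation}\label{scaling}
P(\diag(t^{-1},1)A)=t^{-d}P(A).
\end{equation}

\begin{proposition}\label{orderZ}
The order of $\nu(P)$ along $Z$ is $e_1(P)-|\rho|-2m$.
\end{proposition}
\begin{proof}
Put $A_t=\diag(t^{-1},1)(\ell n+tB)$. Then $\det A_t=f_0+t\det B$ with
$$
f_0=\ell_1(n_1B_{22}-n_2B_{21})+\ell_2(n_2B_{11}-n_1B_{12}).
$$
This is a general quartic through the points $p=\{\ell=0\}$ and $q=\{n=0\}$.

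The first basis vector in \eqref{resolution} gives a section of $N_{A_t}(1)$. Its divisor $D_t$ is cut out by the second row of $A_t$:
$$
\ell_2n_1+tB_{21}=\ell_2n_2+tB_{22}=0 .
$$
One of these four points tends to $q$. The other three satisfy
\begin{equation}\label{three}
n_1B_{22}-n_2B_{21}=0,\qquad \ell_2=-tB_{21}/n_1 .
\end{equation}
They tend to the three distinct zeros $q_1,q_2,q_3$ of this cubic on the line $\ell_2=0$. That line cuts out $p+q_1+q_2+q_3$ on $C_{f_0}$. So $N_{A_t}$ tends to $\cO(q-p)$, a general point of $Z$.

We claim that the arc is transversal to $Z$. The map $D\mapsto\cO(D-K)$ from the fourth symmetric power of the family of curves to the family of Jacobians is smooth away from the zero section. The pull back of $Z$ is thus reduced, and it consists of the divisors with three collinear points. Near $D_0$ its equation divides the determinant of the coordinates of the points near $q_1,q_2,q_3$. It suffices to see that this determinant has order $1$ in $t$.

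Take $\ell_2$ as one of the coordinates. By \eqref{three} the order exceeds $1$ only if there is a linear form $\lambda$ with $B_{21}=\lambda n_1$ at all three $q_i$. Then also $B_{22}=\lambda n_2$ at these points. These are identities between quadrics, so they hold on the whole line. The cubic in \eqref{three} would then vanish on the line, which is not the case. This proves the claim.

By \eqref{scaling} the function $P$ has order $e_1(P)-d$ along $Z$, while $\Phi^m$ has order $m$.
\end{proof}

\begin{proposition}\label{orderH}
The section $\nu(P)$ has no pole over the hyperelliptic locus if and only if $e_2(P)\geq|\rho|+4m$.
\end{proposition}
\begin{proof}
By absorbing the trace in $Q$ we may assume that $B$ is traceless. Put $A_t=\diag(t^{-1},1)(Q\cdot1_2+tB)$, so that $f_t=\det A_t=(Q^2+t^2\det B)/t$. Consider the family of curves
$$
Q=ty,\qquad y^2+\det B=0
$$
in $\PP(1,1,1,2)$. It is smooth near $t=0$. Its fibre for $t\neq0$ is $C_{f_t}$, and its fibre $C_0$ is a hyperelliptic double cover $\varpi$ of the conic $Q=0$. The Poincar\'e residues of $x_1,x_2,x_3$ for these two equations form a frame for all small $t$. Taking the residue in $y$ first, we see that for $t\neq0$ this frame is $\pm\omega_{f_t}$.

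On this family the matrix $y\cdot1_2+B$ has rank one everywhere. Its cokernel is a line bundle that extends $N_{A_t}(1)$ over $t=0$. To see which limits occur, let $N$ be a general line bundle of degree $0$ on any hyperelliptic curve of genus $3$. Then $\varpi_*N(1)\cong\cO^2$, and $y$ acts on this bundle by a traceless matrix $-B$ whose entries lift to ternary quadrics. The cokernel of $y\cdot1_2+B$ is $N(1)$. So the centres of our arcs are dense in the part of $\cX_3$ over the hyperelliptic locus.

By Section \ref{sec-forms} the sections of $L$ of multiplicity at least $4$ at the origin form a line bundle along the arc. For $t=0$ it is spanned by the square of the even theta function that vanishes at the origin. By Riemann's singularity theorem this square has multiplicity exactly $4$. The quartic term of $t\Phi_{f_t}$ tends to $Q(z)^2\neq0$, so $t\Phi_{f_t}$ generates this line bundle. In particular, its limit is non-zero at the centre of a general arc. By \eqref{scaling} the order of $\nu(P)$ along that arc is $e_2(P)-d-m$.
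\end{proof}

Combining these two results with Proposition \ref{polynomial} we obtain the description in degree three.

\begin{theorem}\label{thm3}
For every weight $\rho$ and index $m$ the map $\nu$ is an isomorphism
$$
\{P\in\cC_{\rho,m}:\ e_1(P)\geq|\rho|+2m,\ \ e_2(P)\geq|\rho|+4m\}\xrightarrow{\ \sim\ }J_{\rho,m}(\Gamma_3).
$$
\end{theorem}

\begin{example}
Let $P_0=\disc(\det A)$, of degree $54$. We have $e_1(P_0)=27$. The discriminant has multiplicity $14$ at a double conic \cite{AC}, so $e_2(P_0)\geq28$. For $\rho=\det^8$ and $m=1$ the required orders are $26$ and $28$. Hence $\disc(f)\,\Phi_f\in J_{8,1}(\Gamma_3)$.

Next consider the formal product $A_{11}\cdot A_{22}-A_{12}\cdot A_{21}$ in $\Sym^2(\Sym^2)$. Its component in $\Sym^4$ is $\det A$. Let $P_1$ be its other component. Then $P_0^2P_1\in\cC_{\rho,1}$ for $\rho$ of highest weight $(18,18,16)$. The required orders are $54$ and $56$, and $P_0^2$ supplies these. So $\nu(P_0^2P_1)$ is a vector-valued Jacobi form of index $1$.
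\end{example}
\end{section}

\begin{section}{Generators in degree two}
We return to $g=2$ and write $f=f_A$. Let $\cU\subset\CC[Y_2]$ be the ring of invariants of the substitutions \eqref{T2} with $c=1$. It splits as $\cU^+\oplus\cU^-$ according to the parity in $v$.

Factor $u=(a_2x_1-a_1x_2)(b_2x_1-b_1x_2)$ with $a,b\in\CC^2$, and let $F=F(a,b)$ be the polar of $f$ of bidegree $(3,3)$, normalized by $F(a,a)=f(a)$. The expressions $F$, $f(a)f(b)$ and $v(a)v(b)$ are polynomials in the coefficients of $u$ and of $f$ or $v$. Where $\Delta=u_1^2-4u_0u_2$ vanishes we can take $a=b$, and we always have $f(a)=v(a)^2$. Hence
$$
\kappa=\frac{F-v(a)v(b)}{\Delta}\in\cU^+,\qquad G=\frac{F^2-f(a)f(b)}{\Delta}\in\CC[f,u]
$$
are polynomials. The invariant $\kappa$ has weight $0$ and index $1$. From $(F-\Delta\kappa)^2=f(a)f(b)$ we get the equation of the Kummer surface,
\begin{equation}\label{kummer}
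\Delta\,\kappa^2-2F\kappa+G=0 .
\end{equation}

\begin{proposition}\label{generators}
The ring $\cU^+$ is generated by $\kappa$ and the coefficients of $f$ and $u$, with \eqref{kummer} as the only relation. The $\cU^+$-module $\cU^-$ is finitely generated.
\end{proposition}
\begin{proof}
Let $\cU'$ be the subring generated by these elements. The coefficients of $f$ and $u$ are algebraically independent. The polynomial in \eqref{kummer} is irreducible, since $\Delta$ does not divide $F$ and the resultant $f(a)f(b)$ is not a square in $\CC[f,u]$. So it is the only relation in $\cU'$. It does not lie in the ideal $(u_0,u_2)$. Hence $u_0,u_2$ is a regular sequence in $\cU'$, and $\cU'=\cU'[u_0^{-1}]\cap\cU'[u_2^{-1}]$. By symmetry it suffices to prove $\cU^+\subset\cU'[u_0^{-1}]$.

Put $x_2=1$. If $u_0\neq0$, division by $u$ brings a triple into a unique normal form with $v=\alpha x_1+\beta$. So $\cU^+[u_0^{-1}]$ is generated over $\CC[u,u_0^{-1}]$ by the coefficients of $v^2$ and $w$ in this normal form. Write $v^2=r_1x_1+r_0+\gamma u$. Then $r_1x_1+r_0$ is the remainder of $f$ modulo $u$, so $r_0,r_1\in\CC[f,u,u_0^{-1}]$. We have
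$$
v(a)v(b)=u_0^2(u_2\alpha^2-u_1\alpha\beta+u_0\beta^2)=u_0^2\,(u_0r_0-u_1r_1/2-\gamma\Delta/2),
$$
and therefore
$$
\Delta\,(\kappa-\gamma u_0^2/2)=F-u_0^2(u_0r_0-u_1r_1/2).
$$
A general pair $(f,u)$ with $\Delta=0$ comes from a triple, so the right hand side is divisible by $\Delta$ in $\CC[f,u,u_0^{-1}]$. Thus $\gamma\in\cU'[u_0^{-1}]$. The same then holds for the coefficients of $v^2$ and of $w=(v^2-f)/u$.

Finally, multiplication by a non-zero element of $\cU^-$ embeds $\cU^-$ in the noetherian ring $\cU^+$.
\end{proof}

It follows that the ring $\bigoplus\cC_{\rho,m}=\cU[x_1,x_2]^{\SL_2}$, which contains all Jacobi forms of degree two, is finitely generated. The element $h=-1$ sends $(u,v,w)$ to $(u,-v,w)$, so a covariant of weight $(j,k)$ with $j$ even has its coefficients in $\cU^+$. Taking $\SL_2$-invariants in Proposition \ref{generators} we arrive at the analogue of the theorem of Eichler and Zagier.

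\begin{corollary}
For even $j$ the Jacobi forms of degree two, weight $(j,k)$ and index $m$ are exactly the expressions
$$
\sum_{i=0}^m C_i(\chi_{6,-2},\Upsilon)\,\nu(\kappa)^i
\qquad\text{with}\qquad
\ord\Bigl(\sum_{i=0}^m C_i(f,u)\,\kappa^i\Bigr)\geq0 .
$$
Here $\chi_{6,-2}=\nu(f)$, and $C_i$ is a simultaneous covariant of a binary sextic and a binary quadric, of degree $j$ in $x$, degree $k+j/2+m-i$ in the sextic and degree $m-i$ in the quadric.
\end{corollary}
\end{section}

\begin{section}{Bounding the weights}\label{sec-weights}
To determine a whole module from Theorem \ref{thm2} or \ref{thm3} one has to know at which weight to stop. In this section $g\geq2$ is arbitrary, $m\geq1$, and the forms are scalar-valued. Let $R=\CC[\psi_1,\ldots,\psi_r]$, where the $\psi_i$ form a homogeneous system of parameters of weights $d_i$ for the Siegel modular forms on $\Gamma_g$. We consider the graded $R$-module $J_m=\bigoplus_kJ_{k,m}(\Gamma_g)$.

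We use Kodaira vanishing in the following form \cite[Theorem 8.1]{Fujino}. If $X$ is a projective log canonical variety and $D$ is a Cartier divisor with $D-K_X$ ample, then $H^i(X,\cO(D))=0$ for $i>0$.

\begin{lemma}\label{local}
The module $J_m$ is finitely generated, and its local cohomology modules $H^i_{R_+}(J_m)$ vanish in weights $k\geq g+2$.
\end{lemma}
\begin{proof}
Let $\vartheta$ be the theta constant with characteristic zero. By the transformation formula for theta functions there is a principal congruence subgroup $\Gamma$, of level divisible by $8$, under which the $(2m)^g$ standard theta functions of index $m$, divided by $\vartheta$, transform as Jacobi forms of weight $0$.

Let $X$ be the Satake compactification of $\Gamma\backslash\mathfrak H_g$. The even theta constants define a finite morphism from $X$ to projective space \cite[Chapter V]{IgusaBook}, and hence an ample line bundle $\cO(1)$ on $X$. The variety $X$ is normal and its boundary has codimension at least $2$. So $S_n=H^0(X,\cO(n))$ is the space of holomorphic functions $h$ on $\mathfrak H_g$ for which $h/\vartheta^n$ is $\Gamma$-invariant.

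The canonical sheaf of $X$ is $\cO(2g+2)$. It pulls back to the logarithmic canonical bundle of a smooth toroidal compactification \cite[Proposition 3.4]{Mumford}, so $X$ is log canonical, as observed in \cite{Alexeev}. Hence $H^i(X,\cO(n))=0$ for $i>0$ and $n\geq2g+3$. The ring $S=\bigoplus S_n$ is finite over $R$. We have $H^0_{R_+}(S)=H^1_{R_+}(S)=0$ and $H^{i+1}_{R_+}(S)_n=H^i(X,\cO(n))$ for $i\geq1$. So all local cohomology of $S$ vanishes for $n\geq2g+3$.

The theta decomposition gives isomorphisms $J_{k,m}(\Gamma)\cong S_{2k-1}^{\oplus(2m)^g}$ compatible with multiplication by $R$. Averaging over $\Gamma_g/\Gamma$ shows that $J_m$ is a direct summand of $\bigoplus_kJ_{k,m}(\Gamma)$. The lemma follows, since $2k-1\geq2g+3$ for $k\geq g+2$.
\end{proof}

\begin{theorem}\label{weights}
For each $m\geq1$ the function $k\mapsto\dim J_{k,m}(\Gamma_g)$ agrees with a single quasi-polynomial for all $k\geq g+2$. The generators and all syzygies in a minimal free resolution of $J_m$ over $R$ have weight at most $g+1+\sum d_i$.
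\end{theorem}
\begin{proof}
The Hilbert function and its quasi-polynomial differ in weight $k$ by $\sum(-1)^i\dim H^i_{R_+}(J_m)_k$, see \cite[Theorem 4.4.3]{BH}. So the first assertion follows from Lemma \ref{local}.

The Koszul complex on the $\psi_i$ becomes acyclic when one inverts any $\psi_i$. Its tensor products with $J_m$ and with the \v Cech complex computing $H^*_{R_+}(J_m)$ therefore have the same homology. Hence $\mathrm{Tor}^R_*(J_m,\CC)$ is filtered by subquotients of sums of modules $H^i_{R_+}(J_m)(-d)$ with $0\leq d\leq\sum d_i$. By Lemma \ref{local} these vanish in weights above $g+1+\sum d_i$.
\end{proof}

For $g=2$ we take Igusa's ring $R=\CC[E_4,E_6,\chi_{10},\chi_{12}]$, so that $\sum d_i=32$. The quasi-polynomial is determined by its values in large weight, where it is the Riemann--Roch number calculated in \cite{Tsushima}.

\begin{corollary}
For every $m\geq1$ Tsushima's formula for $\dim J_{k,m}(\Gamma_2)$ holds for all $k\geq4$, and $J_m$ is generated over $\CC[E_4,E_6,\chi_{10},\chi_{12}]$ by forms of weight at most $35$.
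\end{corollary}

Neither bound can be lowered for $m=1$. Indeed, $J_1$ is free with generators of weights $4,6,10,12,21,27,29,35$ by \cite{Ibu1}. Its Hilbert series thus has degree $3$, and its Hilbert function differs from the quasi-polynomial at $k=3$.
\end{section}

\end{document}
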